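\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cK}{{\mathcal K}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\hat}{\widehat}

\begin{document}

\title{Fourier decay and subsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the selection problem of Kostyukovsky and Olevskii for Rajchman measures in $L^1$. A sequence of such measures tending to the Dirac mass need not have any subsequence whose convolutions converge almost everywhere for all integrable functions. In fact, every decreasing radial majorant that is not square-integrable dominates the Fourier transform of a probability measure on $\RR^d$ none of whose sequences of dilates, however sparse, differentiates $L^1$. The condition on the majorant is sharp. By contrast, a good subsequence always exists in each rearrangement-invariant space other than $L^1$. We also show that LaVictoire's subsequence ergodic theorem fails for flows, and we find the exact Orlicz class attached to each set of dyadic radii.
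\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $(\lambda_n)$ be an \emph{approximate identity} on $\TT^d$ or $\RR^d$, by which we mean a sequence of probability measures converging weakly to the Dirac mass at $0$. For each $f\in L^1$ we have $\lambda_n*f\to f$ in norm, and hence almost everywhere along a subsequence that depends on $f$. Call a sequence of measures \emph{good} for a class of functions if almost everywhere convergence holds for every $f$ in the class. Kostyukovsky and Olevskii \cite{KO05} asked when $(\lambda_n)$ has a subsequence that is good for $L^1$, for $L^2$ or for $L^\infty$. The answer depends on how regular the measures are.

\begin{enumerate}[(1)]
\item If the $\lambda_n$ are absolutely continuous, then some subsequence is good for $L^1$ (see \cite{KO05}).
\item If they are Rajchman measures, meaning that each $\hat\lambda_n$ vanishes at infinity, then Plancherel's theorem allows one to select a subsequence that is good for $L^2$. See \cite{Ro08,PR24} for further work on selection and on singular measures.
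\item If they are discrete measures on $\TT$ with no mass at $0$, then no subsequence is good even for indicator functions (see \cite{Ka11}).
\end{enumerate}

Our subject is the $L^1$ question in case (2). Its analogue in ergodic theory has a positive answer. For probability measures on $\ZZ$ whose transforms tend to zero uniformly away from the origin, Bellow, Jones and Rosenblatt \cite{BJR92} selected a subsequence satisfying the pointwise ergodic theorem in $L^p$ for $p>1$. They left the endpoint open, and LaVictoire \cite{La11} proved that it holds too.

We show that the answer for approximate identities is negative, and that no rate of decay helps unless it already forces absolute continuity. Given a decreasing function $\omega$ with $\omega(|\xi|)\notin L^2(\RR^d)$, Theorem~\ref{T:main} provides a single probability measure $\mu$, with $\hat\mu(\xi)=O(\omega(|\xi|))$, whose dilates fail to be good for $L^1$ along \emph{every} sequence of radii tending to zero.

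The closest earlier work concerns dyadic radii. For compactly supported measures with power decay, the dyadic maximal operator is bounded on $L^p$ for $p>1$ \cite{DR86}, and Seeger and Wright \cite{SW11} asked whether it is of weak type $(1,1)$. Counterexamples were recently given by Zhou \cite{Zh26}, by Cen, Hong and Wu \cite{CHW26}, and by Fu, Wang and Zhu \cite{FWZ26}, and even spherical measure is now known to be one \cite{Sph26}. Failure along the full dyadic sequence does not by itself prevent selection: Zhou's measure is absolutely continuous, so it falls under (1). The paper \cite{FWZ26} also obtains sharp weak-type constants for finite sets of dyadic radii. Such bounds bear directly on selection among dyadic dilates, and we claim no priority for that special case. To our knowledge, Theorem~\ref{T:main} is the first result to exclude all real sequences of radii for a Rajchman measure, and the first to locate the threshold of decay for selection. When the radius varies continuously, a theorem of Preiss \cite[Proposition~8.1]{LP11} shows that singular measures on $\RR\setminus\{0\}$ never differentiate $L^1$, but the radii there depend on the point.

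The measure $\mu$ is a generalized Riesz product. Its factors are built in \S\ref{S:poly}, and the main theorem is proved in \S\ref{S:dilations}. In \S\ref{S:selection} we deduce that the majorants guaranteeing selection are exactly the square-integrable ones, and we prove that $L^1$ is the only rearrangement-invariant space where selection can fail. Flows are treated in \S\ref{S:flows}. In \S\ref{S:Orlicz} we compute how much integrability is saved by thinning out the dyadic radii.

\section{Trigonometric polynomials}\label{S:poly}

Throughout, $d\ge1$, $\TT^d=\RR^d/\ZZ^d$, $e(t):=e^{2\pi it}$, and $|x|$ is the maximum norm on $\RR^d$. Monotonicity is understood in the weak sense. A \emph{polynomial} is a finite sum $f(x)=\sum_\xi\hat f(\xi)e(\xi\cdot x)$ with frequencies $\xi\in\RR^d$. If the frequencies lie in $\ZZ^d$, then $f$ is \emph{periodic}, and its degree is the largest $|\xi|$ that occurs. We write $M(f)$ for the mean of an almost periodic function, and $\|f\|_p:=M(|f|^p)^{1/p}$. Lebesgue norms are written $\|\cdot\|_{L^p}$.

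The Fej\'er kernel $F_L$ is given by $\hat F_L(m):=\prod_i(1-|m_i|/L)_+$. It satisfies
\[
0\le F_L\le L^d,\qquad M(F_L)=1,\qquad 0\le1-\hat F_L(m)\le d|m|/L.
\]
Let $G_n:=(n^{-1}\ZZ/\ZZ)^d$, and set $\phi_y(x):=n^{-d}F_n(x-y)$ for $y\in G_n$. These functions are non-negative, their sum is $1$, and $\phi_y(y)=1$. If $h$ is periodic of degree less than $3n/2$, then each residue class modulo $n$ contains at most $3^d$ of its frequencies, so
\begin{equation}\label{E:sampling}
n^{-d}\sum_{y\in G_n}|h(y)|^2\le3^d\|h\|_2^2.
\end{equation}
If the degree is less than $n/2$, then the left-hand side equals $\|h\|_2^2$.

A \emph{$(\theta,H)$-block} is a periodic polynomial $u$ such that
\[
0\le u\le1,\qquad M(u)=\theta,\qquad M(u^2)\ge\theta/2,
\]
and for which there is a decreasing sequence $v(1),v(2),\dots$ with
\[
|\hat u(m)|\le v(|m|)\quad(m\ne0)
\qquad\text{and}\qquad
\sum_{m\ne0}v(|m|)^2\le H.
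\]
We need blocks with prescribed small coefficients, and with $H$ independent of the prescription.

\begin{theorem}\label{T:block}
For each $\theta\in(0,1)$ there exists $H=H(\theta,d)\ge1$ with the following property. If $(c(n))_{n\ge1}$ is positive and decreasing, and $\sum_nc(n)^2n^{d-1}=\infty$, then there is a $(\theta,H)$-block $u$ with $|\hat u(m)|\le c(|m|)$ for all $m\ne0$.
\end{theorem}

This is in the tradition of Ivashev-Musatov's theorem \cite{IM57}. The proof rests on two lemmas. The first is a standard rounding argument from discrepancy theory (compare \cite{BF81}).

\begin{lemma}\label{L:round}
Let $T$ be a linear map between Euclidean spaces that sends $[-1,1]^N$ into the Euclidean unit ball, and let $\tau>0$. There exists $\epsilon\in[-1,1]^N$ such that all coordinates of $T\epsilon$ have modulus at most $\tau$, and all but at most $\tau^{-2}$ coordinates of $\epsilon$ have modulus~$1$.
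\end{lemma}

\begin{proof}
The constraints $|\epsilon_i|\le1$ and $|(T\epsilon)_l|\le\tau$ define a compact polytope containing $0$. At an extreme point, at least $N$ of them are equalities. At most $\tau^{-2}$ of these can be of the second kind.
\end{proof}

\begin{lemma}\label{L:step}
Let $p$ be a real periodic polynomial of degree less than $n/2$, with $|p|\le1$ and $\|p\|_2\ge\eta>0$. There is a real periodic polynomial $g$ with $|g|\le1$ such that the frequencies of $pg$ satisfy $n<|m|<5n$, and
\[
|\hat{pg}(m)|\le\eta^{-1}n^{-d/2}\quad(m\in\ZZ^d),
\qquad
\|pg\|_2^2\ge\frac{\eta^2}{4\cdot3^d}.
\]
\end{lemma}

\begin{proof}
For $\epsilon\in[-1,1]^{G_n}$, put $h:=p\sum_y\epsilon_y\phi_y$. Then $|h|\le1$, the degree of $h$ is less than $3n/2$, and $h(y)=\epsilon_yp(y)$ on $G_n$. Let $T\epsilon$ list the real and imaginary parts of the coefficients of $h$, and apply Lemma~\ref{L:round} with $\tau:=\sqrt2\,\eta^{-1}n^{-d/2}$. The resulting $h$ satisfies $|\hat h|\le2\eta^{-1}n^{-d/2}$. By \eqref{E:sampling},
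\[
3^d\|h\|_2^2\ge\|p\|_2^2-n^{-d}\tau^{-2}\ge\eta^2/2.
\]
Take $g(x):=\cos(6\pi nx_1)\sum_y\epsilon_y\phi_y(x)$. Then $\hat{pg}$ consists of two disjoint translates of $\hat h/2$, and the conclusions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:block}]
Set $\eta:=\theta/2$, $n_i:=20^i$ and
\[
a_i:=\min\{1,\ \eta n_i^{d/2}c(5n_i)\}\qquad(i\ge1).
\]
By condensation, $\sum_ia_i^2=\infty$. Start with $u_0:=\theta$. Suppose that $0\le u_{i-1}\le1$ and that $u_{i-1}$ has degree less than $5n_{i-1}$. Then $p_i:=u_{i-1}(1-u_{i-1})$ has degree less than $n_i/2$. If $\|p_i\|_2<\eta$, we stop. Otherwise we take $g_i$ from Lemma~\ref{L:step}, with $n=n_i$, and put
\[
u_i:=u_{i-1}+a_ip_ig_i.
\]
Again $0\le u_i\le1$, and the degree is less than $5n_i$.

The increments have disjoint sets of non-zero frequencies. Since $\|u_I\|_2\le1$, it follows that
\begin{equation}\label{E:energy}
\sum_{i\le I}a_i^2\le4\cdot3^d\eta^{-2}
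\end{equation}
whenever $u_I$ is defined. The process therefore stops, say at $u:=u_I$. We have $M(u)=\theta$ and $M(u-u^2)<\theta/2$. If $m\ne0$ is a frequency of $u$, then $n_i<|m|<5n_i$ for some $i\le I$, and
\[
|\hat u(m)|\le a_i\eta^{-1}n_i^{-d/2}\le c(5n_i)\le c(|m|).
\]
Define $v(n)^2$ to be the sum of $a_i^2\eta^{-2}n_i^{-d}$ over those $i\le I$ with $5n_i>n$. Then $v$ is decreasing and dominates the coefficients. By \eqref{E:energy}, we may take $H:=4\cdot30^d\eta^{-4}$.
\end{proof}

The majorant $v$ prevents the coefficients from concentrating on thin arithmetic sets.

\begin{proposition}\label{P:thin}
\begin{enumerate}[\normalfont(1)]
\item If $u$ is a $(\theta,H)$-block and $a>b>0$, then
\[
M\bigl(u(a\,\cdot)u(b\,\cdot)\bigr)\le\theta^2+H(b/a)^{1/2}.
\]
\item Let $u_j$ be $(\theta,H)$-blocks with $\sup_{m\ne0}|\hat u_j(m)|\to0$. If $\beta$ is irrational and $\delta_j\to0$, then
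\[
\sum_{m\ne0,\ \dist(\beta m_1,\ZZ)\le\delta_j}|\hat u_j(m)|^2\to0.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The number $s_n$ of lattice points with $|m|=n$ increases with $n$. Thus, for each integer $q\ge1$,
\[
\sum_{l\ne0}|\hat u(ql)|^2\le\sum_{n\ge1}s_nv(qn)^2
\le\frac1q\sum_{n\ge1}\ \sum_{q(n-1)<k\le qn}s_kv(k)^2\le\frac Hq.
\]
If $a/b$ is irrational, then the mean in question is $\theta^2$. If $a/b=p/q$ in lowest terms, it is $\theta^2+\sum_{l\ne0}\hat u(ql)\hat u(-pl)$. This is at most $\theta^2+H(pq)^{-1/2}$, and $pq\ge a/b$.

(2) Fix $\delta>0$. By equidistribution, there exists $R\ge1$ such that the set
\[
E:=\{m\in\ZZ^d:|m|>R,\ \dist(\beta m_1,\ZZ)\le\delta\}
\]
occupies a proportion at most $3\delta$ of each of the sets $\{0<|m|\le n\}$. The function $v_j(|m|)^2$ is a non-negative combination of the indicators of these sets, so $\sum_E|\hat u_j(m)|^2\le3\delta H$. The terms with $0<|m|\le R$ tend to zero. Now let $\delta\to0$.
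\end{proof}

The last lemma of the section turns small correlations into a lower bound for a maximum.

\begin{lemma}\label{L:moment}
Let $U_1,\dots,U_K$ be polynomials with values in $[0,1]$. If $\sum_kM(U_k^2)\ge a>0$ and $\|\sum_kU_k\|_2^2\le A$, then $M(\max_kU_k)\ge a^2/A$.
\end{lemma}

\begin{proof}
With $U:=\max_kU_k$, we have
$a\le M(U\sum_kU_k)\le A^{1/2}\|U\|_2\le(AM(U))^{1/2}$.
\end{proof}

\section{Dilations}\label{S:dilations}

For a finite measure $\mu$ on $\RR^d$ and $r>0$, let $\mu_r$ be the image of $\mu$ under $x\mapsto rx$. With $\hat\mu(\xi):=\int e(-\xi\cdot x)\,d\mu(x)$, we have $\hat{\mu_r}(\xi)=\hat\mu(r\xi)$.

\subsection{Product measures}\label{S:product}

For $j\ge1$, let $w_j\ge0$ be a periodic polynomial of mean $1$ and degree at most $Q_j$, where $Q_j\in\NN$. Let $\Lambda_j$ be positive integers with $\Lambda_{j+1}\ge8\Lambda_jQ_j$. Put
\[
P_j(x):=\prod_{i\le j}w_i(\Lambda_ix),\qquad D_j:=\sum_{i\le j}\Lambda_iQ_i,
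\]
with $P_0=1$ and $D_0=0$. The degree of $P_j$ is at most $D_j\le2\Lambda_jQ_j\le\Lambda_{j+1}/4$. Hence
\[
\hat P_j(\Lambda_jm+\eta)=\hat w_j(m)\hat P_{j-1}(\eta)
\qquad(m,\eta\in\ZZ^d,\ |\eta|\le\Lambda_j/2).
\]
Taking $m=0$, we see that $P_j\,dx$ converges weakly to a probability measure $\nu$ on $\TT^d$, with $\hat\nu(\eta)=\hat P_{j-1}(\eta)$ for $|\eta|\le\Lambda_j/2$. Consequently, for $|\eta|\le\Lambda_j/2$,
\begin{equation}\label{E:nu}
\begin{aligned}
\hat\nu(\eta)&=0&&\text{if }|\eta|>D_{j-1},\\
\hat\nu(\Lambda_jm+\eta)&=\hat w_j(m)\hat\nu(\eta)&&\text{if }|\Lambda_jm+\eta|\le\Lambda_{j+1}/2.
\end{aligned}
\end{equation}
In particular, suppose that $k\ne0$ and $\hat\nu(k)\ne0$. Then $\Lambda_j/2<|k|\le\Lambda_{j+1}/2$ for some $j\ge1$, and there exists $m$ such that
\begin{equation}\label{E:size}
0<|m|\le Q_j,\qquad|k|\le2\Lambda_j|m|,\qquad|\hat\nu(k)|\le|\hat w_j(m)|.
\end{equation}

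Regard $\nu$ as a periodic measure on $\RR^d$. For each Schwartz function $\psi$,
\begin{equation}\label{E:cutoff}
\hat{\psi\nu}(\xi)=\sum_{k\in\ZZ^d}\hat\nu(k)\hat\psi(\xi-k).
\end{equation}
We choose $\psi\ge0$ with $\hat\psi(0)=1$ and $\hat\psi=0$ on $\ZZ^d\setminus\{0\}$, and we set $\mu:=\psi\nu$. We may arrange that $\hat\psi$ has compact support, by taking $\psi=|\chi|^2$ with $\hat\chi$ supported near $0$. Alternatively, we may arrange that $\psi$ has compact support, by letting its integer translates form a partition of unity. In either case $\mu$ is a probability measure, $\hat\mu=\hat\nu$ on $\ZZ^d$, and, for every $N$,
\begin{equation}\label{E:decay}
|\hat\mu(\xi)|\le C\sup_{|k|\ge|\xi|/2}|\hat\nu(k)|+O(|\xi|^{-N})\qquad(|\xi|\to\infty).
\end{equation}
The last term is absent if $\hat\psi$ has compact support.

\subsection{The main theorem}\label{S:main}

\begin{theorem}\label{T:main}
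Let $\omega:[0,\infty)\to(0,\infty)$ be decreasing, with
\[
\int_0^\infty\omega(t)^2t^{d-1}\,dt=\infty.
\]
There is a Rajchman probability measure $\mu$ on $\RR^d$ with the following properties.
\begin{enumerate}[\normalfont(1)]
\item For each $A\ge1$, we have $\hat\mu(\xi)=O(\omega(A|\xi|))$.
\item For every sequence of positive numbers $r_n\to0$, there exists $f\in L^1(\RR^d)$, with $f\ge0$, such that
\[
\limsup_{n\to\infty}\mu_{r_n}*f=\infty\quad\text{almost everywhere.}
\]
\end{enumerate}
If $\omega(t)=O(\omega(2t))$, then $\mu$ may be taken to have compact support.
\end{theorem}

We first define $\mu$. Let $(\theta_j)$ be a sequence in $\{1/2,1/3,\dots\}$ taking each value infinitely often, and let $\Lambda_1:=1$. Given $\Lambda_j$, Theorem~\ref{T:block} supplies a $(\theta_j,H(\theta_j,d))$-block $u_j$ with
\begin{equation}\label{E:choice}
|\hat u_j(m)|\le\theta_j\min\{1/j,\ \omega(2j\Lambda_j|m|)\}\qquad(m\ne0).
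\end{equation}
Let $Q_j\in\NN$ bound its degree, and put
\[
w_j:=u_j/\theta_j,\qquad\Lambda_{j+1}:=8j^2\Lambda_jQ_j.
\]
Form $\nu$ and $\mu=\psi\nu$ as in \S\ref{S:product}. We take $\psi$ compactly supported if $\omega(t)=O(\omega(2t))$, and $\hat\psi$ compactly supported otherwise.

Call a family of positive numbers \emph{homogeneous} if the ratios of distinct members are either all rational or all irrational. The next lemma is the heart of the proof. It finds one test function that extracts a block from each of several dilates of $\mu$.

\begin{lemma}\label{L:resonance}
Let $K\ge2$, let $r_1,\dots,r_K$ be homogeneous, and let $\epsilon>0$. There exist a polynomial $f\ge0$ with $M(f)=1$, and indices $j_1,\dots,j_K$ with $\theta_{j_k}=1/K$, such that
\[
\|\mu_{r_k}*f-W_k\|_1<\epsilon\quad(1\le k\le K),
\qquad\text{where }W_k(x):=w_{j_k}(\Lambda_{j_k}x/r_k).
\]
If the ratios are rational, then the indices $j_k$ are all equal.
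\end{lemma}

\begin{proof}
Functions with compactly supported transform are dense in the Schwartz space. So there is such a function $\psi'$ for which $\sigma:=\psi'\nu$ satisfies $\hat\sigma(0)=1$ and $\|\mu-\sigma\|<\epsilon/2$ in total variation. Since $\|(\mu-\sigma)_r*f\|_1\le\|\mu-\sigma\|\,\|f\|_1$, it suffices to make $\|\sigma_{r_k}*f-W_k\|_2$ arbitrarily small.

Suppose that $\hat{\psi'}$ vanishes for $|\xi|>b$, and set $B_j:=D_{j-1}+b$. Then $B_j/\Lambda_j\to0$. The transform of $\psi'P_{j-1}$ vanishes for $|\xi|>B_j$, and it converges pointwise to $\hat\sigma$ by \eqref{E:cutoff}. The argument for \eqref{E:nu} therefore applies to $\psi'P_j$. It shows that, for all large $j$ and all $\eta\in\RR^d$ with $|\eta|\le\Lambda_j/2$,
\begin{equation}\label{E:sigma}
\begin{aligned}
\hat\sigma(\eta)&=0&&\text{if }|\eta|>B_j,\\
\hat\sigma(\Lambda_jm+\eta)&=\hat w_j(m)\hat\sigma(\eta)&&\text{if }m\in\ZZ^d,\ |m|\le j^2Q_j.
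\end{aligned}
\end{equation}
From now on, $j\to\infty$ through the indices with $\theta_j=1/K$, so that $0\le w_j\le K$. Put $L_j:=jQ_j$.

\smallskip

\emph{Rational ratios.} Write $r_k=R/p_k$ with $p_k\in\NN$, and take $f(x):=F_{L_j}(\Lambda_jx/R)$. Convolution with $\sigma_{r_k}$ multiplies the coefficient at $\Lambda_jn/R$ by $\hat\sigma(\Lambda_jn/p_k)$. If $n/p_k\notin\ZZ^d$, then its distance from $\ZZ^d$ is at least $1/p_k$, and the multiplier vanishes for large $j$ by \eqref{E:sigma}. If $n=p_km$, the multiplier is $\hat w_j(m)$. Thus
\begin{equation}\label{E:rational}
\sigma_{r_k}*f(x)=\sum_m\hat F_{L_j}(p_km)\hat w_j(m)e(\Lambda_jm\cdot x/r_k).
\end{equation}
This differs from $w_j(\Lambda_jx/r_k)$ by at most $dp_kK/j$ in the norm $\|\cdot\|_2$.

\smallskip

\emph{Irrational ratios.} Here we use a different block for each radius. Fix a polynomial $g\ge0$ of mean $1$ and a number $r>0$, and consider
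\[
g_j(x):=g(x)F_{L_j}(\Lambda_jx/r).
\]
Then $g_j\ge0$, and $M(g_j)=1$ for large $j$. We claim that
\begin{align}
\limsup_j\|\sigma_r*g_j-w_j(\Lambda_j\,\cdot/r)\|_2&\le K\|\sigma_r*g-1\|_2,\label{E:seen}\\
\lim_j\|\sigma_s*(g_j-g)\|_2&=0\qquad\text{if $s/r$ is irrational.}\label{E:unseen}
\end{align}
For large $j$, the second line of \eqref{E:sigma} gives
\[
\sigma_r*g_j(x)=(\sigma_r*g)(x)\,(F_{L_j}*w_j)(\Lambda_jx/r),
\]
the last convolution being on $\TT^d$. As $0\le F_{L_j}*w_j\le K$ and $\|F_{L_j}*w_j-w_j\|_2\le dK/j$, we obtain \eqref{E:seen}.

To prove \eqref{E:unseen}, put $\alpha:=s/r$. By Parseval's identity,
\[
\|\sigma_s*(g_j-g)\|_2\le\sum_\xi|\hat g(\xi)|
\Bigl(\sum_{0<|n|<L_j}|\hat\sigma(\alpha\Lambda_jn+s\xi)|^2\Bigr)^{1/2}.
\]
Fix a frequency $\xi$ of $g$. Write $\alpha\Lambda_jn+s\xi=\Lambda_jm+\eta$, with $m\in\ZZ^d$ and $|\eta|\le\Lambda_j/2$. For large $j$ we have $|m|\le\alpha L_j+1\le j^2Q_j$, so \eqref{E:sigma} applies. The corresponding term vanishes unless $|\eta|\le B_j$, in which case
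\[
|n-m/\alpha|\le\delta_j:=\frac{B_j+s|\xi|}{\alpha\Lambda_j}.
\]
Note that $\delta_j\to0$. Once $\delta_j<1/2$, the vector $m$ is non-zero and determines $n$. The inner sum is then at most
\[
\|\sigma\|^2K^2\sum_{m\ne0,\ \dist(m_1/\alpha,\ZZ)\le\delta_j}|\hat u_j(m)|^2.
\]
This tends to zero by \eqref{E:choice} and Proposition~\ref{P:thin}\,(2), which proves \eqref{E:unseen}.

We finish by induction on $l=0,\dots,K$. The assertion is that, for every $\delta>0$, there are a polynomial $g\ge0$ of mean $1$ and indices $j_1,\dots,j_l$ with
\[
\|\sigma_{r_k}*g-W_k\|_2<\delta\quad(k\le l),
\qquad
\|\sigma_{r_k}*g-1\|_2<\delta\quad(k>l).
\]
For $l=0$, take $g=1$. To pass from $l$ to $l+1$, choose $g$ with error $\delta/(2K)$ and replace it by $g_j$, with $r=r_{l+1}$ and $j=j_{l+1}$ large. Then \eqref{E:seen} handles the radius $r_{l+1}$, and \eqref{E:unseen} handles all the others. The case $l=K$ is what we need.
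\end{proof}

Next we replace polynomials by integrable functions. This step works for any probability measure $\mu$.

\begin{lemma}\label{L:local}
Let $\kappa>0$, and let $r_1,\dots,r_K>0$ satisfy $\mu_{r_k}\{|z|>1\}\le\kappa$. Let $f\ge0$ be a polynomial of mean $1$ such that
\begin{equation}\label{E:large}
M\Bigl(\min\bigl\{1,\ K^{-1}\max_k\mu_{r_k}*f\bigr\}\Bigr)>4\kappa.
\end{equation}
Then there is a Borel function $h$, supported in $[-1,2]^d$, with $0\le h\le\sup f$ and
\begin{equation}\label{E:h}
\int h\le3^d/\kappa,
\qquad
\bigl|\{x\in[0,1]^d:\max_k\mu_{r_k}*h(x)\ge\kappa K\}\bigr|\ge\kappa.
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau_k$ be the restriction of $\mu_{r_k}$ to $\{|z|>1\}$, and put
\[
G:=\min\bigl\{1,\ K^{-1}\max_k\mu_{r_k}*f\bigr\}-K^{-1}\sum_k\tau_k*f.
\]
Then $G\le1$ and $M(G)>3\kappa$. Let $h^y(x):=f(x+y)1_{[-1,2]^d}(x)$. The mean over $y$ of $\int h^y$ is $3^d$, so there exists $y$ with
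\[
\int_{[0,1]^d}G(x+y)\,dx-\kappa3^{-d}\int h^y>2\kappa.
\]
Take $h:=h^y$. The first inequality in \eqref{E:h} is immediate. On $[0,1]^d$, the function $\min\{1,K^{-1}\max_k\mu_{r_k}*h\}$ is at least $G(\cdot+y)$. Its integral thus exceeds $2\kappa$, which gives the second inequality.
\end{proof}

We return to the measure $\mu$ constructed above.

\begin{lemma}\label{L:witness}
Let $\kappa:=1/60$, $K\ge2$ and $H:=H(1/K,d)$. Let $r_1,\dots,r_K$ be homogeneous, with $r_k/r_{k+1}\ge K^4H^2$ for $k<K$ and $\mu_{r_1}\{|z|>1\}\le\kappa$. Then some Borel function $h\ge0$, supported in $[-1,2]^d$, satisfies \eqref{E:h}.
\end{lemma}

\begin{proof}
Take $f$ and $W_k$ from Lemma~\ref{L:resonance}, with $\epsilon:=1/100$, and put $U_k:=W_k/K$. Then $0\le U_k\le1$ and $1/(2K)\le M(U_k^2)\le1/K$. Moreover $M(U_kU_l)\le2/K^2$ for $k\ne l$. For rational ratios this is Proposition~\ref{P:thin}\,(1). For irrational ratios it holds because $U_k$ and $U_l$ share no non-zero frequency.

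Hence $\|\sum_kU_k\|_2^2\le3$, and $M(\max_kU_k)\ge1/12$ by Lemma~\ref{L:moment}. The left-hand side of \eqref{E:large} is therefore at least $1/12-\epsilon>4\kappa$. Apply Lemma~\ref{L:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By \eqref{E:size} and \eqref{E:choice}, we have $|\hat\nu(k)|\le\min\{1/j,\omega(j|k|)\}$, where $j\to\infty$ as $|k|\to\infty$. Together with \eqref{E:decay}, this proves (1) and the Rajchman property. In the compactly supported case, we use here that the doubling condition bounds $\omega(t)$ below by a negative power of $t$.

Now let $r_n\to0$. Either infinitely many terms are rational multiples of one another, or infinitely many are pairwise incommensurable. So we may assume that the sequence is homogeneous. For each $i\ge1$, choose $K=4^i$ terms, with indices exceeding $i$, that satisfy the hypotheses of Lemma~\ref{L:witness}. Let $h_i$ be the resulting function, and $E_i$ the set in \eqref{E:h}. Then $g:=\sum_i2^{-i}h_i$ is integrable, and
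\[
\sup_{n>i}\mu_{r_n}*g\ge\kappa2^i\quad\text{on }E_i.
\]
Thus $\limsup_n\mu_{r_n}*g=\infty$ on $E:=\limsup_iE_i$, a set of measure at least $\kappa$.

If $(x_l)_{l\ge1}$ is dense in $\RR^d$, then $\bigcup_l(E+x_l)$ has null complement, by the Lebesgue density theorem. Hence
\begin{equation}\label{E:spread}
f:=\sum_{l\ge1}2^{-l}g(\cdot-x_l)
\end{equation}
satisfies (2).
\end{proof}

\begin{remark}
For example, on the line there is a compactly supported probability measure with $\hat\mu(\xi)=O((|\xi|\log|\xi|)^{-1/2})$ that has no good sequence of dilates for $L^1$.
\end{remark}

\section{Applications to approximate identities}\label{S:selection}

\subsection{Fourier majorants}

We need the theorem of Kostyukovsky and Olevskii \cite{KO05} in $d$ dimensions, so we include a short proof. It uses the following result of Zo \cite{Zo76}. If $(\varphi_i)$ is bounded in $L^1(\RR^d)$ and
\begin{equation}\label{E:Zo}
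\sup_{y\ne0}\int_{|x|>2|y|}\sup_i|\varphi_i(x-y)-\varphi_i(x)|\,dx<\infty,
\end{equation}
then $f\mapsto\sup_i|\varphi_i*f|$ is of weak type $(1,1)$. In \eqref{E:Zo} and in the next proof only, $|\cdot|$ is the Euclidean norm.

\begin{lemma}\label{L:KO}
Every absolutely continuous approximate identity $(\lambda_n)$ on $\RR^d$ or $\TT^d$ has a subsequence that is good for $L^1$.
\end{lemma}

\begin{proof}
On $\RR^d$, choose inductively radii $\rho_i$, increasing indices $n_i$, and smooth probability densities $\varphi_i$ supported in $\{|x|\le\rho_i\}$, such that
\[
\|\lambda_{n_i}-\varphi_i\|_{L^1}\le2^{-i},\qquad
\rho_{i+1}\le\rho_i/2,\qquad
\rho_{i+1}\|\nabla\varphi_i\|_{L^1}\le2^{-i}.
\]
Consider the contribution of the index $i$ to the integral in \eqref{E:Zo}. It is zero if $\rho_i\le|y|$, and at most $2^{-i}$ if $|y|\le\rho_{i+1}$. At most one index remains, and it contributes at most $2$. Zo's theorem and the density of $C_c(\RR^d)$ now show that $\varphi_i*f\to f$ almost everywhere for all $f\in L^1$. Since $\sum_i\|(\lambda_{n_i}-\varphi_i)*f\|_{L^1}<\infty$, the same holds for $\lambda_{n_i}*f$.

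On $\TT^d$, lift the measures to $[-1/2,1/2)^d$ and apply this to $f1_{[-1,2]^d}$.
\end{proof}

\begin{theorem}\label{T:majorant}
Let $\omega:[0,\infty)\to(0,\infty)$ be decreasing. The following statements are equivalent:
\begin{enumerate}[\normalfont(i)]
\item $\int_0^\infty\omega(t)^2t^{d-1}\,dt<\infty$;
\item for every probability measure $\mu$ on $\RR^d$ with $\hat\mu(\xi)=O(\omega(|\xi|))$, there are radii $r_n\to0$ such that $(\mu_{r_n})$ is good for $L^1(\RR^d)$;
\item every approximate identity $(\lambda_n)$ on $\TT^d$ with $\hat\lambda_n(k)=O(\omega(|k|))$ for each $n$ has a subsequence that is good for $L^1(\TT^d)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Under (i), the measures concerned have $L^2$ densities, so Lemma~\ref{L:KO} gives (ii) and (iii).

If (i) fails, then the measure $\mu$ of Theorem~\ref{T:main} violates (ii). Let $\lambda_n$ be the image of $\mu_{1/n}$ on $\TT^d$. These measures form an approximate identity, and $\hat\lambda_n(k)=\hat\mu(k/n)=O(\omega(|k|))$ for each $n$. Given a subsequence $(n_i)$, take $f$ from Theorem~\ref{T:main} for the radii $1/n_i$. Its periodization $\tilde f\in L^1(\TT^d)$ satisfies $\lambda_n*\tilde f\ge\mu_{1/n}*f$. So (iii) fails too.
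\end{proof}

\subsection{Rearrangement-invariant spaces}

The counterexample depends on test functions that are not uniformly integrable. The next result shows that this is unavoidable.

\begin{theorem}\label{T:UI}
Let $(\lambda_n)$ be an approximate identity of Rajchman measures on $\TT^d$. If $\cK\subset L^1(\TT^d)$ is a countable union of uniformly integrable sets, then some subsequence of $(\lambda_n)$ is good for $\cK$.
\end{theorem}

\begin{proof}
Write $\cK$ as an increasing union of uniformly integrable sets $\cK_n$. Splitting $f$ at height $A$ and using Parseval's identity, we get
\[
\|(\lambda_n-\lambda_n*F_L)*f\|_{L^1}
\le A\sup_k|\hat\lambda_n(k)|(1-\hat F_L(k))+2\int_{|f|>A}|f|.
\]
The supremum tends to zero as $L\to\infty$, because $\lambda_n$ is Rajchman. So there exists $L_n\ge n$ for which the left-hand side is at most $2^{-n}$ on $\cK_n$. It follows that $(\lambda_n-\lambda_n*F_{L_n})*f\to0$ almost everywhere for each $f\in\cK$. Now apply Lemma~\ref{L:KO} to $(\lambda_n*F_{L_n})$.
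\end{proof}

\begin{corollary}\label{C:ri}
Let $X$ be a rearrangement-invariant Banach function space on $\TT^d$, in the sense of \cite{BS88}. Every approximate identity of Rajchman measures has a subsequence that is good for $X$ if and only if $X\ne L^1(\TT^d)$.
\end{corollary}

\begin{proof}
Necessity follows from Theorem~\ref{T:majorant}, with $\omega(t)=(1+t)^{-d/2}$.

Conversely, let $\varphi(t)$ be the norm in $X$ of the indicator of a set of measure $t$. By \cite[Chapter~2, \S5]{BS88}, the function $t/\varphi(t)$ is increasing, and $\int_E|f|\le\|f\|_X|E|/\varphi(|E|)$. If $t/\varphi(t)\to0$ as $t\to0$, then the balls of $X$ are uniformly integrable and Theorem~\ref{T:UI} applies. Otherwise $\varphi(t)\le Ct$. Then $\|f\|_X\le C\|f\|_{L^1}$ for simple functions, and so for all functions by the Fatou property. Thus $X=L^1$.
\end{proof}

\section{Application to flows}\label{S:flows}

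Let $(T_t)_{t\in\RR^d}$ be a free, ergodic, measurable, measure-preserving action on a standard probability space $\Omega$. For a probability measure $\mu$ on $\RR^d$, put
\[
A_rf(x):=\int f(T_{-t}x)\,d\mu_r(t).
\]
If $\mu$ is Rajchman, then $\hat{\mu_r}\to0$ uniformly outside each neighbourhood of $0$ as $r\to\infty$. This is the hypothesis under which LaVictoire \cite{La11} selects a good subsequence for $\ZZ$-actions. For flows it is not enough.

\begin{theorem}\label{T:flow}
Let $\mu$ be the measure constructed for Theorem~\ref{T:main}. For every such action and every sequence $r_n\to\infty$, there exists $f\in L^1(\Omega)$, with $f\ge0$, such that $\limsup_nA_{r_n}f=\infty$ almost everywhere.
\end{theorem}

\begin{proof}
We use Lind's version of the Rokhlin lemma \cite{Li75}. For each cube $I\subset\RR^d$, there is a set $Y\subset\Omega$ such that $(t,y)\mapsto T_ty$ maps $I\times Y$ injectively onto a measurable set of measure at least $1/2$. On this set, the measure is the product of Lebesgue measure on $I$ and a measure on $Y$.

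We may assume that $(r_n)$ is homogeneous. Given $i$, let $K:=4^i$. Choose terms $s_1>\dots>s_K$, with indices exceeding $i$, whose ratios are as large as Lemma~\ref{L:witness} requires. For large $R$, that lemma applies to the radii $s_k/R$ and yields a function $h$. Take $I:=[-R,2R]^d$, and define $g_i(T_ty):=h(t/R)$ on the image of $I\times Y$, with $g_i:=0$ elsewhere. Then $\int g_i\le1/\kappa$, and
\[
A_{s_k}g_i(T_ty)\ge\mu_{s_k/R}*h(t/R)\qquad(t\in I,\ y\in Y).
\]
So $\max_kA_{s_k}g_i\ge\kappa4^i$ on a set of measure at least $3^{-d}\kappa/2$.

As before, $g:=\sum_i2^{-i}g_i$ is integrable and $\limsup_nA_{r_n}g=\infty$ on a set of positive measure. Let $(t_l)$ enumerate a countable dense subgroup of $\RR^d$. By ergodicity, the corresponding translates of that set cover almost all of $\Omega$. Take $f:=\sum_l2^{-l}g\circ T_{t_l}$.
\end{proof}

\section{Applications in Orlicz classes}\label{S:Orlicz}

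\subsection{The exact class}

The preceding results show that thinning a sequence can bring us arbitrarily close to $L^1$ without reaching it. For dyadic radii and power decay, the gain can be computed. Given an infinite set $S\subset\NN$, let $N(m)$ be the largest number of elements of $S$ among $m$ consecutive integers, and put
\[
\Psi_S(t):=tN\bigl(\lceil\log_2(2+t)\rceil\bigr).
\]
Note that $N(m)\to\infty$ and $N(qm)\le qN(m)$ for $q\in\NN$.

\begin{theorem}\label{T:Orlicz}
Let $0<\gamma<d/2$, and let $\Phi:[0,\infty)\to[0,\infty)$ be convex and increasing, with $\Phi(0)=0$. The following statements are equivalent:
\begin{enumerate}[\normalfont(i)]
\item $\Psi_S(t)=O(\Phi(t))$ as $t\to\infty$;
\item for every compactly supported probability measure $\mu$ on $\RR^d$ with $\hat\mu(\xi)=O(|\xi|^{-\gamma})$, the sequence $(\mu_{2^{-k}})_{k\in S}$ is good for the class of $f\in L^1(\RR^d)$ with $\int\Phi(|f|)<\infty$.
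\end{enumerate}
\end{theorem}

Thus the radii $2^{-n}$, $2^{-n^2}$ and $2^{-2^n}$ correspond respectively to $L\log L$, $L(\log L)^{1/2}$ and $L\log\log L$.

\subsection{Sufficiency}

This half follows a familiar pattern, in which $f$ is split by height and the intermediate scales are estimated trivially (compare \cite{CS87,STW04}).

\begin{proof}[Proof that {\normalfont(i)} implies {\normalfont(ii)}]
Let $r$ range over $\{2^{-k}:k\in S\}$. We first prove that
\begin{equation}\label{E:weak}
\bigl|\{\sup_r|\mu_r*f|>2^d+2\}\bigr|\le C\int\Psi_S(|f|).
\end{equation}

Fix a smooth, compactly supported probability density $\varphi$. Put $s:=\min\{\gamma,1\}/2$, and take an integer $q\ge1/s$. For $m\ge1$, let $\alpha^m:=\mu*\varphi_{2^{-qm}}$ and $\beta^m:=\mu-\alpha^m$. Then $|\hat{\beta^m}(\xi)|\le C2^{-m}\min\{|\xi|^s,|\xi|^{-s}\}$. Bounding a supremum by a square function and using Plancherel's theorem, we get
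\begin{equation}\label{E:rough}
\bigl\|\sup_r|\beta^m_r*g|\bigr\|_{L^2}\le C2^{-m}\|g\|_{L^2}.
\end{equation}

Let $I$ range over the maximal dyadic cubes on which the average of $|f|$ exceeds $1$, and let $\ell(I)$ denote side length. Let $f^m$ be the restriction of $f$ to the set where $\lceil\log_2(2+|f|)\rceil=m$. Put
\[
b_I^m:=\Bigl(f^m-\frac1{|I|}\int_If^m\Bigr)1_I,\qquad b^m:=\sum_Ib_I^m.
\]
Then $|f-\sum_mb^m|\le2^d$ almost everywhere, so this part contributes at most $2^d$ to the maximal function. Since $\|b^m\|_{L^2}^2\le2^m\|f\|_{L^1}$, inequality \eqref{E:rough} gives
\[
\Bigl\|\sum_m\sup_r|\beta_r^m*b^m|\Bigr\|_{L^2}^2\le C\|f\|_{L^1}.
\]

The functions $\alpha_r^m*b_I^m$ with $r\le\ell(I)$ are supported in fixed enlargements of the cubes $I$, of total measure at most $C\|f\|_{L^1}$. For the other radii, we use the cancellation of $b_I^m$ and the bound $\|\nabla\alpha_r^m\|_{L^1}\le C2^{qm}/r$. These give
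\[
\sum_{r>\ell(I)}\|\alpha_r^m*b_I^m\|_{L^1}
\le C\sum_{r>\ell(I)}\min\Bigl\{1,\frac{2^{qm}\ell(I)}r\Bigr\}\|b_I^m\|_{L^1}
\le CN(m)\|b_I^m\|_{L^1}.
\]
The sum over $I$ and $m$ is at most $C\int\Psi_S(|f|)$. Chebyshev's inequality now yields \eqref{E:weak}.

Under (i), each $f$ in the class satisfies $\int\Psi_S(|f|)<\infty$. As $\Psi_S(2t)\le C\Psi_S(t)$, truncation and bounded approximation in $L^1$ show that, for each $A>0$, we can make $\int\Psi_S(A|f-g|)$ arbitrarily small with $g\in C_c(\RR^d)$. Applying \eqref{E:weak} to $A(f-g)$ gives almost everywhere convergence.
\end{proof}

\subsection{Necessity}

Here we must control the height of the test functions, so we need factors of controlled degree. Random ones will do.

\begin{lemma}\label{L:random}
There exist $c>0$ and $n_0$, depending only on $d$, with the following property. For integers $n\ge n_0$ and $2\le K\le\log n$, there is a periodic polynomial $u$ of degree less than $n$ such that
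\[
0\le u\le1,\qquad\frac1{2K}\le M(u)\le\frac2K,\qquad
|\hat u(m)|\le n^{-d/2}\log n\quad(m\ne0),
\]
and such that $M(\max_iu(2^{k_i}\,\cdot))\ge c$ for all integers $k_1<\dots<k_K$.
\end{lemma}

\begin{proof}
Let $u:=\sum_{y\in G_n}\epsilon_y\phi_y$, where the $\epsilon_y$ are independent, equal to $1$ with probability $1/K$ and to $0$ otherwise. Then
\[
\hat u(m)=\hat F_n(m)\,n^{-d}\sum_y\epsilon_ye(-m\cdot y).
\]
For $0<|m|<n$, this has expectation zero and second moment at most $n^{-d}/K$. By the inequalities of Chebyshev and Hoeffding, the stated bounds on $\theta:=M(u)$ and on $\hat u$ hold with probability tending to $1$ as $n\to\infty$.

For $i\ge1$, the variable $X_i:=\sum_{l\ne0}|\hat u(2^il)|^2$ has expectation at most $3^d2^{-i}/K$. So $\sum_iX_i^{1/2}\le CK^{-1/2}$ with probability at least $1/2$. Fix an outcome with all these properties.

We have $M(u(\cdot)u(2^i\,\cdot))\le\theta^2+\theta^{1/2}X_i^{1/2}$, and hence
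\[
\Bigl\|\sum_{i=1}^Ku(2^{k_i}\,\cdot)\Bigr\|_2^2
\le K\theta+K^2\theta^2+2K\theta^{1/2}\sum_{i\ge1}X_i^{1/2}\le C.
\]
Also $M(u^2)\ge3^{-d}\theta$ by \eqref{E:sampling}. Apply Lemma~\ref{L:moment}.
\end{proof}

\begin{proof}[Proof that {\normalfont(ii)} implies {\normalfont(i)}]
Choose $a\in\NN$ with $(a+1)\gamma<ad/2$. Starting from a large integer $m_1$, set
\[
m_{j+1}:=(2a+2)m_j,\quad\Lambda_j:=2^{4m_j},\quad Q_j:=\Lambda_j^a,\quad K_j:=\lfloor N(m_j)/2\rfloor.
\]
Let $u_j$ be given by Lemma~\ref{L:random}, with $n=Q_j$ and $K=K_j$, and put $w_j:=u_j/M(u_j)$. Form $\mu=\psi\nu$ as in \S\ref{S:product}, with $\psi$ compactly supported. In \eqref{E:size} we have $|k|\le2\Lambda_j^{a+1}$ and
\[
|\hat\nu(k)|\le2K_jQ_j^{-d/2}\log Q_j\le C\Lambda_j^{-(a+1)\gamma}.
\]
So $\hat\mu(\xi)=O(|\xi|^{-\gamma})$ by \eqref{E:decay}.

Fix a large $j$, and write $K:=K_j$. Take $m_j$ consecutive integers containing $N(m_j)$ elements of $S$, and let $k_1<\dots<k_K$ be the $K$ largest of these elements. Then $k_1\ge K$. Put
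\[
r_i:=2^{-k_i},\qquad p_i:=r_1/r_i,\qquad L:=\Lambda_j^{a+1},\qquad f(x):=F_L(\Lambda_jx/r_1).
\]
Each $p_i$ divides $\Lambda_j$, and
\[
\Lambda_j/p_i\ge\Lambda_j^{3/4}>2\Lambda_j^{1/2}\ge D_{j-1},
\qquad\Lambda_jL\le\Lambda_{j+1}/2.
\]
Since $\hat\mu=\hat\nu$ on $\ZZ^d$, we can repeat the computation of \eqref{E:rational} using \eqref{E:nu}. It gives
\[
\bigl\|M(u_j)\,\mu_{r_i}*f-u_j(\Lambda_j2^{k_i}\,\cdot)\bigr\|_2\le dp_iQ_j/L\le d\Lambda_j^{-3/4}.
\]
Now $K\Lambda_j^{-3/4}\to0$ and $M(u_j)\le2/K$. Therefore, by Lemma~\ref{L:random}, condition \eqref{E:large} holds with $\kappa:=c/10$ for all large $j$. The tail condition in Lemma~\ref{L:local} also holds, since $r_1\le2^{-K_j}\to0$. We obtain functions $h_j$ satisfying \eqref{E:h}, with
\[
0\le h_j\le t_j:=\Lambda_j^{(a+1)d}.
\]

Suppose that (i) fails. For $t_j\le t<t_{j+1}$, we have $\Psi_S(t)/t\le CK_j$ and $\Phi(t)/t\ge\Phi(t_j)/t_j$. Hence $\liminf_j\Phi(t_j)/(t_jK_j)=0$. We can thus choose increasing indices $j(i)$ such that the numbers $a_i:=i/K_{j(i)}$ satisfy
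\[
a_i\le2^{-i}\qquad\text{and}\qquad a_i\Phi(t_{j(i)})/t_{j(i)}\le2^{-i}.
\]
The function $g:=\sum_ia_ih_{j(i)}$ is integrable, and convexity gives
\[
\int\Phi(g)\le\sum_ia_i\frac{\Phi(t_{j(i)})}{t_{j(i)}}\int h_{j(i)}<\infty.
\]
By \eqref{E:h}, we have $\limsup_{k\in S}\mu_{2^{-k}}*g=\infty$ on a set of measure at least $\kappa$. So (ii) fails. As in \eqref{E:spread}, the divergence can be made to hold almost everywhere.
\end{proof}

\begin{remark}
Theorems~\ref{T:majorant} and~\ref{T:Orlicz} describe what Fourier decay alone can guarantee. They do not characterize the individual measures that have a good sequence of dilates. In particular, they do not decide whether spherical means converge almost everywhere on $L^1$ along some sufficiently sparse sequence of radii.
\end{remark}

\end{document}
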